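# Which level wins? Fixation and metastability in the two-level Moran process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of selection at two scales in a finite population of $m$ groups of $n$ individuals, without assuming a separation of time scales. We find the logarithmic asymptotics of the fixation probabilities of a single cooperator and of a single defector. At fixed parameters, cooperation is favoured when $m$ exceeds an explicit multiple of $n\log n$, whereas the Traulsen–Nowak rule predicts a multiple of $n$. We locate the selection strength at which that rule breaks down. We also show that the polymorphic steady states of the Luo–Mattingly equation last only a logarithmic time, and we determine which type then takes over.

## 1. Introduction

### The model

There are $m$ groups of $n$ individuals. The state of a group is its number $k$ of defectors, and we write $y=k/n$ and $\sigma_k=k(n-k)/n$. A group jumps to $k+1$ at rate $\sigma_ka(y)$ and to $k-1$ at rate $\sigma_kd(y)$. At rate
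$$g(y)=b-\varepsilon G(y)$$
it makes a copy of itself, which replaces a uniformly chosen group.

The functions $a,d,G$ are fixed and Lipschitz on $[0,1]$, with
$$a>d>0,\qquad G(0)=0,\qquad G\le G(1)=1 .$$
Thus defectors are favoured within groups, and all-defector groups reproduce most slowly. Since $G$ may be negative, the fittest groups may be mixed. The numbers $b$ and $\varepsilon$ may depend on $n$, provided $\varepsilon\ge 1/n$ and $g$ stays between two positive constants. Put
$$s=a(0)-d(0),\quad \lambda=\frac\varepsilon s,\quad T=\frac{\log n}{s},\quad \kappa=\varepsilon T=\lambda\log n,\quad J=\int_0^1\log\frac{a(y)}{d(y)}\,dy .$$

The model of Luo [1] and Luo–Mattingly [2] is the case $a=1+s$, $d=1$, $G(y)=y$, $b=w(1+r)$, $\varepsilon=wr$.

One type eventually fixes. Let $\rho_C$ be the fixation probability of a single cooperator among defectors, and $\rho_D$ that of a single defector among cooperators. Cooperation is *favoured* if $\rho_C>\rho_D$.

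### Previous results

**Infinitely many groups.** Luo and Mattingly [2] proved for their model that, on bounded time intervals, the empirical measure $\mu_t$ of the groups converges to the solution of
$$\tfrac{d}{dt}\bar\mu_t(f)=\bar\mu_t\big(y(1-y)(a-d)f'\big)+\bar\mu_t(gf)-\bar\mu_t(g)\bar\mu_t(f). \tag{1}$$
If $\bar\mu_0[0,y]\sim C_0y^\alpha$ as $y\to0$, cooperation disappears in (1) when $\lambda\le\alpha$, and $\bar\mu_t$ tends to a Beta law when $\lambda>\alpha$. They sketched why the Beta laws should be nearly invariant for the finite system, without giving a time scale.

Cooney [3] and Cooney–Mori [4] extended the long-time analysis of (1) to general rates. Kimura [5], Dawson [6] and Velleret [7] studied limits with diffusion inside groups. Velleret singles out the invasion probability of one mutant as a central question, and discusses why the limit equations may mislead about the finite model.

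**Finitely many groups.** The standard fixation theory is that of Traulsen and Nowak [8, 9]; see [10, Appendix E] for this class of models. It assumes that every group becomes homogeneous before the next group event. In our notation it gives the rule
$$\text{cooperation is favoured if}\quad m\log\frac{g(0)}{g(1)}>Jn+O(1). \tag{2}$$
To my knowledge, the asymptotics of $\rho_C$ and $\rho_D$ were not known when the two levels run on the same time scale, as they do in (1).

### New results

Define
$$I(\kappa)=\min_{0\le\theta\le\pi/2}\big(\theta^2+\kappa\cos^2\theta\big),\qquad R=\frac{m\,I(\kappa)}{bT}.$$
For $\kappa\le1$ we have $I(\kappa)=\kappa$. For $\kappa>1$ we have $I(\kappa)<\kappa$, and the minimiser is interior and solves $\theta=\kappa\sin\theta\cos\theta$. As $\kappa\to\infty$, $I(\kappa)\uparrow\pi^2/4$. In particular $R\asymp m\min(\varepsilon,1/T)$.

**Theorem 1 (invasion).** Let $n\to\infty$, with $m=m(n)\ge2$ arbitrary.

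(a) $-\log\rho_C\sim Jn$.

(b) If $R/\log m\to\infty$, then $-\log\rho_D\sim R$.

(c) Let $m_c=bJnT/I(\kappa)$ and fix $\delta>0$. Then $\rho_C/\rho_D\to\infty$ if $m\ge(1+\delta)m_c$, and $\rho_C/\rho_D\to0$ if $m\le(1-\delta)m_c$.

So (2) gives the correct threshold to leading order if and only if $\limsup\lambda\log n\le1$. At fixed parameters it is wrong by a factor of order $\log n$. In the Luo–Mattingly model,
$$m_c\sim\frac{4}{\pi^2}\,\frac{w(1+r)\log(1+s)}{s}\;n\log n .$$
This threshold *increases* with the rate $w$ of group events and with the group benefit $r$, although both help cooperators in (1).

The next theorem concerns macroscopic initial states. Let $\bar\mu_0[0,y]\sim C_0y^\alpha$ as $y\to0$, with $C_0,\alpha>0$. Let the groups be initially independent with law $\nu=\nu_n$, where
$$\nu_n[0,k]\big/\bar\mu_0[0,k/n]\to1\qquad(k,n\to\infty,\ k\le n). \tag{3}$$
This covers the law of $\lceil ny\rceil$ with $y\sim\bar\mu_0$, and the discretised Beta laws of [2]. Let $\tau_\delta$ be the first time that $\mu_t$ and $\bar\mu_t$ are more than $\delta$ apart in the bounded Lipschitz metric.

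**Theorem 2 (fate and lifetime of the steady states).** Fix $b$ and $\varepsilon$, and let $m,n\to\infty$.

(a) The probability that cooperators fix tends to $1$ if $m/n^\alpha\to\infty$, and to $0$ if $m/n^\alpha\to0$. This holds for every $\lambda>0$.

(b) Let $\alpha<\lambda$ and
$$t_*=\frac1s\min\Big(\log n,\ \frac{\log m}{\alpha}\Big).$$
Then $(t_*-\tau_\delta)_+$ is tight for every $\delta>0$. If $m/n^\alpha$ tends to $0$ or to $\infty$, then $\tau_\delta-t_*$ is tight for all small $\delta$.

Thus the threshold $\lambda=\alpha$ of (1) governs a transient and has no bearing on the final winner. We do not determine the winner when $m\asymp n^\alpha$, and we do not treat the Fleming–Viot scaling.

### The mechanism

A defector needs time $T$ to become frequent in its group. Until then, group selection cannot see it. During this time its group can drift to frequency $\sin^2\theta$, at exponential cost $\theta^2m/(bT)$. Overcoming selection for the remaining groups then costs $m\varepsilon\cos^2\theta/b$. This explains $I(\kappa)$.

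The main difficulty is to show that no relay of younger and older lineages does better. We do this in Section 4 with an explicit solution of a Hamilton–Jacobi inequality.

## 2. One group

Throughout, $n$ is large. The constants $c,C>0$ and all error terms are uniform in $m$ and in the configuration. Functions of $y$ are also regarded as functions of $k$. A group is *pure* if $k=0$, and *impure* otherwise.

Let $\mathcal A$ be the generator of the whole process and $L$ that of the within-group chain. Put
$$\mathcal L=L-\varepsilon G,\qquad Q_t=e^{t\mathcal L}.$$

We use the following elementary fact twice.

$(*)$ If $\varphi$ is Lipschitz, $\varphi(0)=0$ and $\varphi(1)<0$, then $\varphi(y)-By(1-y)\le-cy$ on $[0,1]$ for large $B$.

**Lemma 3.** For large fixed $B$, the function $v=e^{-B\varepsilon y}$ satisfies
$$\mathcal Lv\le-\varepsilon Gv,\qquad -C\varepsilon y\le\mathcal Lv\le-c\varepsilon y .$$
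In particular $Q_t1\le C$ for all $t$.

*Proof.* We have $Lv/v=-B\varepsilon y(1-y)(a-d)(1+O(1/n))$. Apply $(*)$ to $-G$, and note that $c\le v\le1$. ∎

Let $\omega=\max d/a<1$, and let $h(k)$ be the probability that the within-group chain hits $0$ from $k$. Then $h(k)$ is proportional to $\sum_{j=k}^{n-1}\prod_{i=1}^j(d/a)(i/n)$. Hence
$$h(k+1)\le\omega h(k),\qquad h(n-1)=e^{-Jn+O(1)}, \tag{4}$$
and $h(k)$ stays bounded away from $0$ for each fixed $k$.

**Lemma 4 (a clock).** Fix $\delta\in(0,1/2)$. There is a nondecreasing $\psi$ with $\psi(0)=0$ and $\psi(n)=T+O(1)$ such that, for $k\ge1$,
$$L\psi(k)=\mathbf 1_{\{y\le1-\delta\}},\qquad|\psi(k\pm1)-\psi(k)|\le C/k .$$

*Proof.* Define the increments $\Delta_k=\psi(k+1)-\psi(k)$ by $\Delta_0=0$ and
$$a(y)\Delta_k-d(y)\Delta_{k-1}=\sigma_k^{-1}\mathbf 1_{\{y\le1-\delta\}},\qquad 1\le k<n.$$
Then $0\le\Delta_k\le\omega\Delta_{k-1}+C/k$, so $\Delta_k\le C/k$. Sum the recursion over $k$. Replacing $a(y),d(y)$ by $a(0),d(0)$ costs $O(1)$, so $s\psi(n)=\log n+O(1)$. ∎

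## 3. A product submartingale

**Proposition 5.** Fix $\vartheta\in(0,1)$ and a sufficiently small $\eta>0$, and put $u_*=(1+\eta)\varepsilon/b$. There is a function $u$ with
$$u(0)=u_*,\qquad u(1)\le(1-c)u_*,\qquad0\le u\le u_*\min(1,Ch^\vartheta),$$
such that, from any configuration $(k_1,\dots,k_m)$,
$$P(\text{defectors fix})\ge\prod_i(1-u(k_i))-(1-u_*)^m, \tag{5}$$
$$P(\text{cooperators fix})\le C\sum_ih(k_i)^\vartheta. \tag{6}$$
In particular,
$$\rho_D\ge c\,u_*(1-u_*)^m. \tag{7}$$

*Proof.* Take $\eta$ small enough that $u_*\le1-c$. Let $x=h^\vartheta$. For a constant $M\ge1$ to be chosen, put
$$\chi=\frac{1-e^{-Mx}}{1-e^{-M}},\qquad u=u_*\chi,\qquad f=1-u,\qquad F=\prod_if(k_i).$$
If $\mu$ is the empirical measure of the configuration, then
$$\frac{\mathcal AF}{mF}=\mu\Big(\frac{Lf}f\Big)+\mu(gf)\mu\Big(\frac1f\Big)-\mu(g)=\mu\Big(\frac{-Lu+u\,[\mu(gf)-gf]}{f}\Big).$$
Also $gf=b(1-u_*)+\varepsilon D$, where $D=(1+\eta)(1-\chi)-Gf$. So $\mathcal AF\ge0$ follows from the pointwise inequalities
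$$D\ge0,\qquad -Lu\ge\varepsilon Du .$$

For the first, note that $D(0)=0$. By (4), $(1+\eta)(1-\chi)\ge1\ge Gf$ once $k$ exceeds a constant. For the remaining $k\ge1$ we have $1-\chi\ge c$ and $G=O(1/n)$.

The second is trivial at $k=0$ and $k=n$, so let $0<k<n$. Since $Lh=0$ and $h(k+1)\le\omega h(k)$, strict concavity of $h\mapsto h^\vartheta$ gives $Lx\le-c_1\sigma_kx$, with $c_1$ depending only on $\vartheta,a,d$. As $\chi$ is increasing and concave in $x$,
$$-\frac{Lu}u\ge c_1\sigma_k\frac{Mx}{e^{Mx}-1}\ge c_1\sigma_k\max(1,Mx)\,e^{-Mx}. \tag{8}$$
We have $1-\chi\le e^{-Mx}$. For large $n$ we also have $y\le2e^{-Mx}$, as one sees by treating $k\le\sqrt n$ and $k>\sqrt n$ separately. Hence $\varepsilon D\le C_1e^{-Mx}$, with $C_1$ independent of $M$.

Choose an integer $A\ge2C_1/c_1$, and then $M$ with $Mh(A)^\vartheta\ge A$. Since $\sigma_k\ge\frac12\min(k,n-k)$, (8) suffices for $k\le n-A$. For $k>n-A$ we have $x=o(1)$ and $D=\eta+o(1)$, so (8) suffices if $\eta\varepsilon\le c_1/4$.

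Optional stopping now gives
$$F\le P(\text{defectors fix})+(1-u_*)^mP(\text{cooperators fix}).$$
This implies (5) and (7). It also implies $u_*P(\text{cooperators fix})\le1-F\le\sum_i u(k_i)$, which gives (6). ∎

## 4. The sharp upper bound for defectors

**Proposition 6.** Fix $\theta\in(0,\pi/2)$ and $\eta\in(0,1)$. Put
$$K=(1-\eta)\min(\theta/T,\ \varepsilon\sin\theta\cos\theta),\qquad\gamma=(1-\eta)K/b .$$
There is a constant $M_0$ such that, whenever $mK\ge M_0$:

(i) $\rho_D\le C\exp\big(-\gamma m(\theta+\cot\theta)\big)$;

(ii) from any configuration with $N$ pure groups, $P(\text{defectors fix})\le e^{-cKN}$.

*Proof.* **Step 1: the value of an impure group.** Choose $\delta$ with $G\ge1-\eta/2$ on $[1-\delta,1]$. With $\psi$ from Lemma 4, set
$$z(k)=\cot\big(\theta-K(\psi(n)-\psi(k))\big).$$
Then $z_0\le z\le z_1$, where $z_0=\cot\theta$ and $z_1=\cot(\eta\theta/2)$. We claim that for $k\ge1$,
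$$\mathcal L(vz)\le-Kv(1+z^2)-c\varepsilon y+o(K). \tag{9}$$
Indeed, the increments of $v$ are $O(1/n)$ and those of $z$ are $O(K/k)$. So
$$\mathcal L(vz)=z\mathcal Lv-Kv(1+z^2)\mathbf 1_{\{y\le1-\delta\}}+O(K^2+K/n).$$
For $y\le1-\delta$, use $\mathcal Lv\le-c\varepsilon y$. For $y>1-\delta$, use
$$z=z_0+O(K),\qquad z\mathcal Lv\le-(1-\eta/2)\varepsilon z_0v,\qquad K(1+z_0^2)\le(1-\eta)\varepsilon z_0.$$

**Step 2: the potential.** To a configuration with empirical measure $\mu$, associate
$$X=\big(\mu(k=0),\ \mu(v;k\ge1),\ \mu(vz;k\ge1)\big).$$
This point lies in the compact convex set
$$\mathcal D=\{(q,p,x):q,p\ge0,\ c\le q+p\le1,\ z_0p\le x\le z_1p\}.$$
Define $\Phi$ on $\mathcal D$ to be homogeneous of degree zero, with the following values on $q+p=1$. Subscripts denote partial derivatives of the homogeneous function.

| Region | $\Phi$ | $\Phi_x$ | $\Phi_p$ |
|---|---|---|---|
| I: $x^2\le pq$ | $x+\arcsin\sqrt p-\sqrt{pq}$ | $1$ | $\sqrt{pq}-x$ |
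| II: $x^2\ge pq,\ z_0x\le q$ | $\arctan(x/q)$ | $\dfrac q{q^2+x^2}$ | $0$ |
| III: $z_0x\ge q$ | $\theta+z_0-\dfrac{(1+z_0^2)q}{x+z_0q}$ | $\dfrac{(1+z_0^2)q}{(x+z_0q)^2}$ | $0$ |

Euler's identity $q\Phi_q+p\Phi_p+x\Phi_x=0$ determines $\Phi_q\le0$. In region III we have $x^2\ge(q/z_0)(z_0p)=pq$, so the regions meet only along their boundaries. Values and gradients agree there, so $\Phi$ is $C^1$.

In regions I and II we have $q\ge z_0x\ge z_0^2p$, hence $q\ge\cos^2\theta$ and $\Phi\le\theta$. In region III, $x+z_0q$ is at least $z_0$ and at least $q(z_0+1/z_0)$. Therefore, on $q+p=1$,
$$cq\le\Phi_x\le1,\qquad\Phi_p\ge0,\qquad\Phi\le\theta+z_0-cq. \tag{10}$$
Moreover $\Phi=0$ at $p=0$, and $\Phi=\theta+z_0$ at $q=0$.

**Step 3: the key inequality.** From now on let $\hat\mu=v\mu/\mu(v)$ and $(q,p,x)=X/\mu(v)$, so that $q+p=1$. With derivatives taken at this point, put $\hat\varphi(0)=\Phi_q$ and $\hat\varphi(k)=\Phi_p+\Phi_xz(k)$ for $k\ge1$. Euler's identity says $\hat\mu(\hat\varphi)=0$. We claim that
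$$\hat\mu(\hat\varphi^2)\le\Phi_x\,\hat\mu(1+z^2;k\ge1). \tag{11}$$

We may assume $pq>0$. Replacing $z$ by its conditional mean $\bar z=x/p$ lowers the left side by $\Phi_x^2V$ and the right side by $\Phi_xV$, where $V=\hat\mu((z-\bar z)^2;k\ge1)$. Since $\Phi_x\le1$, it is enough to treat $z\equiv\bar z$. Then $\hat\varphi$ takes two values and has mean zero, and (11) becomes
$$(\Phi_p+\Phi_x\bar z)^2\le q\,\Phi_x(1+\bar z^2).$$
In each region this follows from the Cauchy–Schwarz inequality.

* In region I it reads $(\sqrt p+\sqrt q\,\bar z)^2\le1+\bar z^2$.
* In region II it reads $(q\bar z+p\bar z)^2\le(q^2+p^2\bar z^2)(\bar z^2+1)$.
* In region III it reads $(1+z_0^2)\bar z^2\le(p\bar z+qz_0)^2(1+\bar z^2)$. Here $p\ge1/(1+z_0\bar z)$ and $\bar z\ge z_0$, so $p\bar z+qz_0\ge\bar z(1+z_0^2)/(1+z_0\bar z)$. Now use $(1+z_0\bar z)^2\le(1+z_0^2)(1+\bar z^2)$.

**Step 4: smoothing.** The gradient of $\Phi$ is Lipschitz except near $p=0$, where $\arcsin\sqrt p-\sqrt{pq}\sim\frac23p^{3/2}$. For small $p_0$, the set $\{p\le p_0\}$ lies in region I. Multiply this one term by a smooth cutoff that rises from $0$ at $p_0/2$ to $1$ at $p_0$, and extend homogeneously.

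The resulting function $\tilde\Phi\le\Phi$ has a Lipschitz gradient. It satisfies $\tilde\Phi_x=\Phi_x$ and $|\nabla\tilde\Phi-\nabla\Phi|\le C\sqrt{p_0}\,\mathbf 1_{\{p\le p_0\}}$, with $C$ independent of $p_0$.

**Step 5: the supermartingale.** Let $F=\exp(\gamma m\tilde\Phi(X))$. We show that $\mathcal AF\le0$.

Split a within-group jump $1\to0$ into two moves. First the group goes to a fictitious impure state with weights $v(0)$ and $v(0)z(0)$. Then it is relabelled as pure. The second move displaces $X$ within $\mathcal D$ in the direction $(1,-1,-z(0))$. Along this direction $\Phi$ has derivative at most $-z_0\Phi_x$, so $\tilde\Phi$ does not increase if $p_0$ is small. For an upper bound on $\mathcal AF$ we may therefore omit the second move.

Write the change of $m\tilde\Phi(X)$ at a jump as its linear part $\ell$ plus a remainder $e$. The fractions of pure and impure groups are comparable to $q$ and $p$. By the formula in region III, $(\tilde\Phi_p,\tilde\Phi_x)$ is $O(q)$, and it is $O(q)$-Lipschitz when the first coordinate is held fixed. This gives the following bounds.

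| Jump | Rate | $\ell$ | $e$ |
|---|---|---|---|
| replacement between a pure and an impure group | $O(mpq)$ in total | $O(1)$ | $O(1/m)$ |
| replacement between two impure groups | $O(mp)$ in total | $O(q)$ | $O(q/m)$ |
| within a group in state $k\ge1$ | $O(k)$ per group | $O(q/n+qK/k)$ | $O(q/(mk^2))$ |

Summed against the rates, $|e|$ contributes $O(pq)$ and $\ell^2$ contributes $O(mpq)$. The third row contributes only $o(mpq)$ to the latter sum.

Put $\varphi(0)=\tilde\Phi_q(X)$ and $\varphi=v\,(\tilde\Phi_p(X)+\tilde\Phi_x(X)z)$ on $k\ge1$. Then $\mu(\varphi)=0$. When a group in state $k$ replaces one in state $k'$, we have $\ell=\varphi(k)-\varphi(k')$. Summed against the rates, replacements therefore contribute $-m\varepsilon\mu(G\varphi)$ to $\ell$, and $m[\mu(g\varphi^2)+\mu(g)\mu(\varphi^2)]$ to $\ell^2$. Since $\gamma\asymp K\to0$, expanding the exponential gives
$$\begin{aligned}\frac{\mathcal AF}{\gamma mF}\le{}&\tilde\Phi_p(X)\,\mu(\mathcal Lv;k\ge1)+\tilde\Phi_x(X)\,\mu(\mathcal L(vz);k\ge1)\\&+\frac\gamma2\big[\mu(g\varphi^2)+\mu(g)\mu(\varphi^2)\big]+\big(o(K)+O(1/m)\big)pq .\end{aligned}$$

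Let $\bar y=\mu(y)$. Replacing $\nabla\tilde\Phi$ by $\nabla\Phi$ on the right, including inside $\varphi$, costs at most $C\sqrt{p_0}\,q(\varepsilon\bar y+Kp)$. After this replacement, $\varphi=v\hat\varphi/\mu(v)$. By (9), (10) and $\mathcal Lv\le0$, the first line is then at most
$$-K\Phi_x\,\hat\mu(1+z^2;k\ge1)-cq\varepsilon\bar y+o(K)pq .$$
For the second line we use $v\le1$, $\mu(v)=1-O(\varepsilon\bar y)$ and $g\le b+C\varepsilon y$, together with $\varphi=O(q)$ on $k\ge1$ and $\mu(\varphi^2)=O(q)$. These show that the quadratic term is at most
$$\gamma b\,\hat\mu(\hat\varphi^2)+O(Kq\varepsilon\bar y).$$
As $\gamma b=(1-\eta)K$, inequalities (10) and (11) yield
$$\frac{\mathcal AF}{\gamma mF}\le-\big(c-C\sqrt{p_0}-o(1)\big)\,q\,(Kp+\varepsilon\bar y)+O(pq/m).$$
This is nonpositive if we choose $p_0$ small, then $M_0$ and $n$ large.

Optional stopping gives
$$P(\text{defectors fix})\le\exp\big(-\gamma m(\theta+z_0-\tilde\Phi(X))\big).$$
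For a single defector $\tilde\Phi(X)=O(1/m)$, which proves (i). Part (ii) follows from (10) and $q\ge N/m$. ∎

## 5. Proof of Theorem 1

### Part (a)

By (4) and (6), $\rho_C\le C_\vartheta e^{-\vartheta Jn}$ for every $\vartheta<1$.

For the lower bound, the within-group jump chain has uniformly positive drift, so the diagonal of its Green function is bounded. Conditioning to hit $0$ does not change that diagonal. Hence the conditioned chain reaches $0$ in expected time at most $C\sum_k1/\sigma_k=O(\log n)$. The mutant's group is replaced at a bounded rate. By Jensen's inequality, it becomes pure before being replaced with probability at least $n^{-C}h(n-1)$.

It remains to show that, once a pure group exists, cooperators fix with probability at least $n^{-C}$. Take any $\theta,\eta$ in Proposition 6, so that $K\ge c/n$. If $mK\ge M_0$, use Proposition 6(ii).

Otherwise $m\le Cn$ and $m\varepsilon\le CT$. The number $N$ of pure groups increases at rate at least $bN(m-N)/m$, and decreases at rate at most $(b+C\varepsilon)N(m-N)/m$. By gambler's ruin, it reaches $m$ with probability at least $m^{-1}e^{-C\varepsilon m}\ge n^{-C}$. ∎

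### A fast neutral sweep

**Lemma 7.** Suppose that each group replaces each other group at rate $b/m$. Fix $\theta\in(0,\pi/2]$, and let $t\to\infty$ and $m/t\to\infty$. There is $t'\sim t$ such that group $1$ has at least $m\sin^2\theta$ descendants at time $t'$ with probability at least
$$m^{-1}\exp\big(-(\theta^2+o(1))\,m/(bt)\big).$$

*Proof.* Put $\xi=bt/m$, $\ell=\theta/\xi$ and $k=\max(1,\lfloor\ell\cot\theta\rfloor)$. Then $\ell\to\infty$ and $k=o(m)$. Let $\beta=\cot\theta\,\log\cos^2\theta$, with $\beta=0$ if $\theta=\pi/2$.

Backwards in time, $j$ lineages merge at rate $bj(j-1)/m$. So the time needed to come down to $k$ lineages is stochastically at most $(m/b)S$, where $S$ is a sum of independent exponential variables with rates $j(j-1)$, $j>k$. A Riemann sum gives
$$\log Ee^{-\ell^2S}=-\ell\int_{\cot\theta}^\infty\log(1+u^{-2})\,du+o(\ell)=-\ell(2\theta+\beta+o(1)).$$
Under the law tilted by $e^{-\ell^2S}$, the rates are $j(j-1)+\ell^2$. Then $S$ has mean asymptotic to $\theta/\ell=\xi$ and variance $O(\ell^{-3})=o(\xi^2)$. Undoing the tilt, we obtain $\xi'\sim\xi$ with
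$$P(S\le\xi')\ge e^{-\ell(\theta+\beta+o(1))}.$$

Take $t'=m\xi'/b$. Given that there are $j\le k$ ancestors, their family sizes in random order form a uniform composition of $m$ into $j$ positive parts (Kingman [11]). The first family has size at least $M=\lceil m\sin^2\theta\rceil$ with probability
$$\binom{m-M}{j-1}\Big/\binom{m-1}{j-1}\ge e^{\ell(\beta+o(1))}.$$
By symmetry, its ancestor is group $1$ with conditional probability $1/m$. Multiply these bounds and use $\ell\theta=\theta^2m/(bt)$. ∎

### Part (b)

Passing to subsequences, assume $\kappa\to\kappa_\infty\in[0,\infty]$.

**Upper bound on $\rho_D$.** This needs only $R\to\infty$. Proposition 6(i) gives
$$-\log\rho_D\ge(1-\eta)^2\frac m{bT}\min(\theta,\kappa\sin\theta\cos\theta)(\theta+\cot\theta)-C .$$
If $1<\kappa_\infty<\infty$, take $\theta$ to be the minimiser in $I(\kappa_\infty)$, so that $\theta(\theta+\cot\theta)=I(\kappa_\infty)$. If $\kappa_\infty=\infty$, let $\theta\uparrow\pi/2$ after $n\to\infty$. If $\kappa_\infty\le1$, let $\theta\downarrow0$. In each case, letting $\eta\downarrow0$ gives $-\log\rho_D\ge(1-o(1))R$.

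**Lower bound when $\kappa_\infty\le1$.** Here $\varepsilon\to0$, $R\sim m\varepsilon/b$ and $\log(1/\varepsilon)\le\log m=o(R)$. So (7) gives the result.

**Lower bound when $\kappa_\infty>1$.** Choose an integer $A=O(\log T)$ with $\omega^{A/2}\le T^{-2}$. With probability at least $c^A\ge T^{-C}=e^{-o(R)}$, the mutant's group reaches state $A$ before any replacement involves it. Restart time at that moment.

Let $\theta$ be the minimiser in $I(\kappa_\infty)$, or $\pi/2$ if $\kappa_\infty=\infty$. Let $P^0$ be the law of the process with $g$ replaced by $b$. Let $\mathcal E$ be the event of Lemma 7 for the mutant's group, with $t=(1-\eta)T$.

Under $P^0$, conditionally on all replacement events, each group at time $u$ is distributed as the within-group chain $Y_u$. This chain starts from $A$ or from $0$, according to the group's ancestor. We need two estimates for the chain started from $A$:
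$$E\,h(Y_u)^{1/2}\le T^{-2},\qquad E\,Y_u/n\le n^{-c}\qquad(u\le t'). \tag{12}$$
The first holds because $h(Y_u)$ is a martingale. For the second, choose $\delta$ with $a-d\le(1+\eta)s$ on $[0,\delta]$. Stopping when $Y\ge\delta n$ gives $EY_u\le\delta^{-1}Ae^{(1+\eta)su}$, which suffices.

On $[0,t']$ the log-likelihood ratio is
$$\log\frac{dP}{dP^0}=\sum_{\text{replacements}}\log\frac{g(y_{\rm parent})}b+m\varepsilon\int_0^{t'}\mu_u(G)\,du .$$
Under $P^0$, the number $N$ of replacements is Poisson with mean $bmt'$. Since $P^0(\mathcal E)\ge e^{-m}$, Jensen's inequality gives
$$E^0[N\mid\mathcal E]\le\log\big(E^0e^N/P^0(\mathcal E)\big)\le CmT.$$
Both $|\log(g/b)|$ and $|G|$ are $O(y)$. So (12) gives
$$E^0\big[\,|\log(dP/dP^0)|\ \big|\ \mathcal E\big]\le CmTn^{-c}=o(R).$$

Let $F$ be the product in (5) at time $t'$, with $\vartheta=1/2$. On $\mathcal E$, at most $m\cos^2\theta$ groups are not descendants of the mutant's group. By (12), the descendants contribute $O(mT^{-2})=o(R)$ to $E^0[-\log F\mid\mathcal E]$. Jensen's inequality under $P^0(\cdot\mid\mathcal E)$ now gives
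$$\log EF\ge\log P^0(\mathcal E)+m\cos^2\theta\,\log(1-u_*)-o(R)\ge-(1+O(\eta)+o(1))R .$$
The term $(1-u_*)^m\le e^{-\kappa m/(bT)}$ subtracted in (5) is negligible for small $\eta$, because $\liminf\kappa/I(\kappa)>1$. Apply (5) at time $t'$ and let $\eta\downarrow0$. ∎

### Part (c)

We have $R=Jn\,m/m_c$. If $m\ge(1+\delta)m_c$, combine (a) with the upper bound on $\rho_D$.

If $m\le(1-\delta)m_c$, then $m\le Cn^2$. Along subsequences, either (b) applies or $R=O(\log n)$. In the second case $m\varepsilon\le CTR=O(\log^2n)$, and (7) gives $-\log\rho_D=o(n)$. In both cases (a) completes the proof. ∎

## 6. Proof of Theorem 2

Now $b$ and $\varepsilon=\lambda s$ are fixed. By (3), $\nu[0,k]\le C(k/n)^\alpha$ for all $k\ge1$, and $\nu[0,k_0]\ge cn^{-\alpha}$ for some fixed $k_0$. Consequently
$$\nu\big((k\vee1)^{-\beta}\big)\le Cn^{-\min(\alpha,\beta)}\quad(0<\beta\ne\alpha),\qquad \nu Q_t\mathbf 1_{\{0\}}\ge cn^{-\alpha}\quad(t\ge1). \tag{13}$$
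The second bound holds because a group with $k\le k_0$ becomes pure within unit time with probability at least $c$, and $G(0)=0$.

Let $y_t$ be the flow of $\dot y=y(1-y)(a-d)(y)$, and put
$$\bar Q_tf(y_0)=f(y_t)\exp\Big(-\varepsilon\int_0^tG(y_u)\,du\Big).$$
The solution of (1) is $\bar\mu_t(f)=\bar\mu_0\bar Q_tf/\bar\mu_0\bar Q_t1$, as in [2, 4].

Let $\zeta:\mathbb R\to(0,1)$ be the orbit with $\zeta(u)\sim e^{su}$ as $u\to-\infty$, and put
$$W(u)=\exp\Big(-\varepsilon\int_{-\infty}^uG(\zeta(r))\,dr\Big)\asymp\min(1,e^{-\lambda su}).$$
For $\alpha<\lambda$ and $x\in[-\infty,\infty)$, define the finite measure
$$\pi_x(f)=C_0\alpha s\int_x^\infty e^{\alpha su}W(u)f(\zeta(u))\,du .$$

**Lemma 8.** (a) For $0<\beta<\lambda$ and $k\ge1$,
$$Q_t1(k)\le C\min\big\{1,\ (1+ne^{-st})^\beta k^{-\beta}\big\}.$$

(b) Let $\alpha<\lambda$, $t\to\infty$ and $N:=ne^{-st}\to\infty$. For continuous $f$ and real $x$,
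$$e^{\alpha st}\,\nu\big(Q_tf;\ k>Ne^{sx}\big)\to\pi_x(f).$$
Moreover, both $e^{\alpha st}\nu Q_tf$ and $e^{\alpha st}\bar\mu_0\bar Q_tf$ tend to $\pi_{-\infty}(f)$.

*Proof.* Write $Q_tf(k)=E_k[e_tf(Y_t)]$, where $e_t=\exp(-\varepsilon\int_0^tG(Y_u/n)\,du)$.

(a) Let $V=y^{-\beta}e^{A/k-By}$. For $k>A$, Taylor expansion gives
$$\frac{\mathcal LV}V+\beta s\le\big[\beta s-\varepsilon G-(1-y)(a-d)(\beta+By)\big]+\frac{CB^2y}n+(1-y)\frac{C-A(a-d)}k,$$
with $C$ independent of $A$ and $B$. By $(*)$, the bracket is at most $-cy$ for large $B$. So $\mathcal LV\le-\beta sV$ on $k>A$, for a large integer $A$.

Let $\tau$ be the hitting time of $A$ from $k>A$. Then $e_te^{\beta st}V(Y_t)$, stopped at $\tau$, is a supermartingale. Since $V\ge c$ and $V(A)\ge cn^\beta$,
$$E_k[e_t;t<\tau]\le C(ne^{-st}/k)^\beta,\qquad E_k[e_\tau;\tau\le t]\le Ck^{-\beta}.$$
The strong Markov property and the bound $Q_t1\le C$ finish the proof.

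(b) The image of $e^{\alpha st}\nu$ under $k\mapsto k/N$ has a distribution function that converges to $C_0z^\alpha$, and is at most $Cz^\alpha$ for $z\ge1/N$. By (a) with $\beta\in(\alpha,\lambda)$, very small and very large values of $k/N$ contribute uniformly little. It therefore suffices to show that
$$k/N\to e^{su}\quad\text{implies}\quad Q_tf(k)\to W(u)f(\zeta(u)).$$

Let $\Theta=\zeta^{-1}$ and $x_r=\Theta(k/n)+r$, so that $x_t\to u$. Stop the chain at time $t$, or earlier if $|\Theta(Y_r/n)-x_r|$ exceeds $1$. Before stopping, $cke^{sr}\le Y_r\le(1-c)n$. There $\Theta(Y_r/n)$ has drift $1+O(1/Y_r)$ and quadratic variation rate $O(1/Y_r)$. Both error terms integrate to $O(1/k)\to0$.

By Doob's inequality, $\sup_{r\le t}|\Theta(Y_r/n)-x_r|\to0$ in probability. Hence $|Y_r/n-\zeta(x_r)|\le o_P(1)e^{sx_r}$ uniformly in $r\le t$. It follows that $Y_t/n\to\zeta(u)$ and $e_t\to W(u)$ in probability. Lemma 3 with $2\varepsilon$ in place of $\varepsilon$ gives $Ee_t^2\le C$, so the expectations converge.

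The same integration applies to $\bar Q_t$, because $\bar Q_tf(\zeta(x))=f(\zeta(x+t))W(x+t)/W(x)$ and $\bar Q_t1(y)\le C\min\{1,(ye^{st})^{-\lambda}\}$. ∎

We next use the unnormalised martingale of Feynman–Kac particle systems (Del Moral–Miclo [12]). We need a variance bound that loses no factor of $t$. Put
$$Z_t=\exp\Big(-\varepsilon\int_0^t\mu_u(G)\,du\Big),\qquad\Omega_H=\Big\{\int_0^{2T}Z_u\,du\le H\Big\}.$$

**Lemma 9.** We have $E[Z_t\mu_t(f)\mid\mu_0]=\mu_0(Q_tf)$ and $P(\Omega_H^c)\le C/H$. For $0\le f\le1$, $t\le2T$, $H\ge1$ and $x>0$,
$$P\big(|Z_t\mu_t(f)-\nu Q_tf|>x,\ \Omega_H\big)\le\frac{CH\,\nu Q_tf}{mx^2}. \tag{14}$$

*Proof.* The drift of $\mu_u(f)$ is $\mu_u(\mathcal Lf)+\varepsilon\mu_u(G)\mu_u(f)$. So, with $f_u=Q_{t-u}f$, the process $M_u=Z_u\mu_u(f_u)$ is a martingale. This proves the first claim. For $0<\beta<\min(\alpha,\lambda)$, Lemma 8(a) and (13) then give
$$EZ_u\le C(e^{-\beta su}+n^{-\beta}). \tag{15}$$
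The second claim follows by Markov's inequality.

For (14), let $\tau$ be the minimum of $t$ and the first time that $\int_0^uZ$ exceeds $H$. Since $|Z'|\le CZ$, we have $Z_\tau\le CH$. Write $\Gamma f=Lf^2-2fLf$. From the jump rates,
$$d\langle M\rangle_u\le\frac CmZ_u^2\,\mu_u(\Gamma f_u+f_u^2)\,du .$$
The process $Z_u^2\mu_u(f_u^2)$ has drift $Z_u^2\big[\mu_u(\Gamma f_u)+O(\mu_u(f_u^2))\big]$. It lies between $0$ and $CZ_uM_u$, because $0\le f_u\le C$. Hence
$$E\langle M\rangle_\tau\le\frac CmE\Big[Z_\tau M_\tau+\int_0^\tau Z_uM_u\,du\Big]=\frac CmE\Big[M_\tau\Big(Z_\tau+\int_0^\tau Z_u\,du\Big)\Big]\le\frac{CH}m\nu Q_tf .$$
Also $\operatorname{Var}M_0\le C\nu Q_tf/m$. Since $\tau=t$ on $\Omega_H$, Chebyshev's inequality gives (14). ∎

### Part (a)

By (4) and (6), cooperators fix with probability at most $Cm\,\nu(\omega^{k/2})\le Cmn^{-\alpha}$. This settles the case $m/n^\alpha\to0$.

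Suppose $m/n^\alpha\to\infty$. By (13) and (14), for any deterministic $t\in[1,2T]$,
$$P\big(Z_t\,\mu_t(k=0)\ge cn^{-\alpha}\big)\to1. \tag{16}$$
By (15), $Z_T\le n^{-\beta/2}$ with probability tending to $1$. So, with probability tending to $1$, there are at least $n^{\beta/2}$ pure groups at time $T$. Proposition 6(ii), with $K\asymp1/\log n$, shows that cooperators then fix with probability tending to $1$. ∎

### Part (b)

**Before $t_*$.** Let $A_n\to\infty$, and let $f$ be smooth with $0\le f\le1$. Use Lemma 8(b) along sequences $t\to\infty$, and Kurtz's law of large numbers [13] for the within-group chain along bounded sequences. This gives
$$\sup_{t\le T-A_n}e^{\alpha st}|\nu Q_tf-\bar\mu_0\bar Q_tf|\to0,\qquad\bar\mu_0\bar Q_t1\asymp e^{-\alpha st}.$$
Fix $\eta>0$ and apply (14) with $x=\eta e^{-\alpha st}$ at the times $t\in\eta\mathbb N_0$ with $t\le t_*-A_n$. The bounds form a geometric series, with sum at most
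$$C_\eta H e^{\alpha s(t_*-A_n)}/m\to0.$$
Do the same for the function $1$ and take the quotient. With probability tending to $1$, $|\mu_t(f)-\bar\mu_t(f)|\le C\eta$ at all these times.

Between these times, $\bar\mu_t(f)$ has bounded derivative and $\mu_t(f)$ has bounded drift. The martingale part of $\mu_t(f)$ has predictable quadratic variation at most $Ct_*/m\to0$ on $[0,t_*]$. As $\eta$ is arbitrary,
$$\sup_{t\le t_*-A_n}|\mu_t(f)-\bar\mu_t(f)|\to0\quad\text{in probability}.$$
Finitely many test functions control the metric to any given accuracy, and $A_n\to\infty$ was arbitrary. So $(t_*-\tau_\delta)_+$ is tight.

**After $t_*$.** The limit of $\bar\mu_t$ is a multiple of $\pi_{-\infty}$, which is carried by $(0,1)$. It therefore suffices to show that, with high probability, $\mu_t$ comes close to $\delta_0$ or $\delta_1$ within a bounded time after $t_*$.

*Case $m/n^\alpha\to\infty$.* Here $t_*=T$. Lemma 3, Lemma 8(a) with $\beta\in(\alpha,\lambda)$, and (13) give
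$$\int_T^\infty\nu Q_ty\,dt\le C\nu Q_Tv\le Cn^{-\alpha}.$$
So for each fixed $A$ there is $t\in[T,T+A]$ with $E[Z_t\mu_t(y)]\le Cn^{-\alpha}/A$. By (16), $Z_t\ge cn^{-\alpha}$ with probability tending to $1$. Hence
$$\limsup P(\mu_t(y)>\eta)\le C/(A\eta),$$
which is small for large $A$.

*Case $m/n^\alpha\to0$.* Here $e^{\alpha st_*}=m$ and $ne^{-st_*}\to\infty$. Fix $A,A'>0$ and put $t=t_*+A$. Let $\Omega'$ be the event that every group starts with $k>nm^{-1/\alpha}e^{-sA'}$. Then $P(\Omega')\ge1-Ce^{-\alpha sA'}$. Lemmas 8(b) and 9 give
$$\limsup\,mE[Z_t\mu_t(1-y);\Omega']\le e^{-\alpha sA}\pi_{A-A'}(1-y)\le C_{A'}e^{-\lambda sA}\big(1-\zeta(A-A')\big).$$
By Lemma 8(b) and (14), $Z_{t_*-A'}\ge c/m$ except on an event of probability at most $C/H+CHe^{-\alpha sA'}$. Since $G\le1$, this implies $Z_t\ge c\,e^{-\lambda s(A+A')}/m$. Markov's inequality now gives
$$\limsup P\big(\mu_t(1-y)>\eta\big)\le\frac CH+CHe^{-\alpha sA'}+\frac{C_{A'}}\eta\big(1-\zeta(A-A')\big).$$
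Choose $H$ large, then $A'$, then $A$. ∎

## References

1. S. Luo, A unifying framework reveals key properties of multilevel selection, *J. Theor. Biol.* 341 (2014).
2. S. Luo and J. C. Mattingly, Scaling limits of a model for selection at two scales, *Nonlinearity* 30 (2017); arXiv:1507.00397.
3. D. B. Cooney, The replicator dynamics for multilevel selection in evolutionary games, arXiv:1810.12777.
4. D. B. Cooney and Y. Mori, Long-time behavior of a PDE replicator equation for multilevel selection in group-structured populations, arXiv:2104.00392.
5. M. Kimura, Diffusion model of intergroup selection, with special reference to evolution of an altruistic character, *PNAS* 80 (1983).
6. D. A. Dawson, Multilevel mutation-selection systems and set-valued duals, arXiv:1507.02906.
7. A. Velleret, Two level natural selection with a quasi-stationarity approach, arXiv:1903.10161.
8. A. Traulsen and M. A. Nowak, Evolution of cooperation by multilevel selection, *PNAS* 103 (2006).
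9. A. Traulsen, N. Shoresh and M. A. Nowak, Analytical results for individual and group selection of any intensity, *Bull. Math. Biol.* 70 (2008).
10. D. B. Cooney, S. A. Levin, Y. Mori and J. B. Plotkin, Evolutionary dynamics within and among competing groups, arXiv:2209.02063.
11. J. F. C. Kingman, The coalescent, *Stochastic Process. Appl.* 13 (1982).
12. P. Del Moral and L. Miclo, A Moran particle system approximation of Feynman–Kac formulae, *Stochastic Process. Appl.* 86 (2000).
13. T. G. Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, *J. Appl. Probab.* 7 (1970).
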